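\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Cs}{C_{c,\sigma}^\infty}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
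\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof of strong ill-posedness for 2D Euler]
{A Short Proof of Compactly Supported Strong Ill-Posedness for the
Two-Dimensional Euler Flow in $W^{3,1}(\mathbb R^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{35Q31, 35B30, 76B03}
\keywords{two-dimensional Euler equations, endpoint Sobolev space,
strong ill-posedness, Ornstein's non-inequality}

\begin{document}

\begin{abstract}
Ban, Guo and Zhang showed that the planar Euler equations are strongly
ill-posed for velocities in $W^{3,1}$, with compactly supported data
arbitrarily near any compactly supported smooth background. We give a short
proof of their theorem. The basic perturbation is one modulated periodic
function, and two $L^2$ estimates control its evolution. The amplification
comes from Ornstein's non-inequality. We include a proof of the case we
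need, so the only facts assumed about the Euler equations are the classical
existence and uniqueness theorems. The argument also gives more: for a
generic perturbation supported in a given ball, the $W^{3,1}$ norm is
essentially unbounded on every time interval.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The velocity problem at the endpoint}

This paper concerns the Cauchy problem
\[
 \partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \diver u=0,\qquad u(0)=u_0
\]
on $\R^2$. Smooth data \cite{Wolibner} and data with bounded, integrable
vorticity \cite{Yudovich} have unique global solutions. In the critical
velocity spaces $W^{1+2/p,p}$ with $1<p<\infty$, Bourgain and Li \cite{BL}
proved that regularity can be lost instantly. At $p=1$ the vorticity and the
velocity behave differently. Cozzi and Harrison \cite{CH} propagated
$W^{2,1}$ regularity of the vorticity for a short time. Danchin and Jeong
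\cite{DJ} propagated it for all time, and pointed out that the question for
velocities in $W^{3,1}$ was open. Ban, Guo and Zhang \cite{BGZ} answered
that question in the negative. Their method has since been adapted to the
surface quasi-geostrophic equation by Cozzi, Harrison and Radke \cite{CHR}.

\subsection{Main results}

Write $\Cs(\Omega)$ for the smooth divergence-free fields with compact
support in an open set $\Omega$, and put
\[
 \cX=\{u\in W^{3,1}(\R^2;\R^2):\diver u=0\}.
\]
For $u_0\in\cX$, let $\cS_tu_0$ be the finite-energy Yudovich solution. Its
vorticity lies in $C([0,\infty);W^{2,1})$ by \cite{DJ}, so it is the solution
studied in \cite{BGZ}; we make no use of this extra regularity. As in
\cite{BGZ}, we set $\|f\|_{W^{3,1}}=\infty$ when $f\notin W^{3,1}$. The
following is \cite[Theorem 1.1]{BGZ}.

\begin{theorem}[Compactly supported strong ill-posedness]\label{thm:main}
Suppose that $\bar u_0\in\Cs(\R^2)$ has support $S$ and that
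$\mathcal O\supset S$ is a nonempty open set. Fix $\delta>0$ and positive
sequences $\tau_n\downarrow0$ and $M_n\uparrow\infty$. Then one can find a
compactly supported $u_0\in\cX$ and times $t_n\downarrow0$ with
\begin{align}
 &\supp(u_0-\bar u_0)\Subset\mathcal O\setminus S,\qquad
  \supp u_0\Subset\mathcal O,\qquad
  \|u_0-\bar u_0\|_{W^{3,1}}<\delta,\label{eq:data}\\
 &0<t_n<\tau_n,\qquad \|\cS_{t_n}u_0\|_{W^{3,1}}>M_n,\label{eq:times}\\
 &\esssup_{0<t<T}\|\cS_tu_0\|_{W^{3,1}}=\infty
  \qquad\text{for all }T>0.\label{eq:esssup}
\end{align}
\end{theorem}

We deduce it from a stronger statement. Let $\cX(\Omega)$ be the closure of
$\Cs(\Omega)$ in $\cX$. Its elements are supported in $\overline\Omega$.

\begin{theorem}[Generic loss on every time interval]\label{thm:generic}
Let $\bar u_0\in\Cs(\R^2)$ and let $\Omega\subset\R^2$ be open and nonempty.
The space $\bar u_0+\cX(\Omega)$ has a dense $G_\delta$ subset $\cG$ such
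that, for each $u_0\in\cG$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
 \item $\cS_tu_0\notin W^{3,1}$ for all $t$ in a dense $G_\delta$ set
 $\mathcal T(u_0)\subset(0,\infty)$;
 \item $\esssup_{t\in I}\|\cS_tu_0\|_{W^{3,1}}=\infty$ for every nonempty
 open interval $I\subset(0,\infty)$.
\end{enumerate}
\end{theorem}

In \cite{BGZ}, conclusions (i) and (ii) are obtained only for data that need
not be compactly supported. The prescribed-time results of that paper are
recovered in Section~\ref{sec:prescribed}.

\subsection{The endpoint mechanism and its simplification}

The mechanism is the one found in \cite{BGZ}. Let $\Phi$ be the time-$T$ flow
map of a smooth solution, and let $L$ be the Laplacian pulled back by $\Phi$.
Suppose that a perturbation with stream function $\psi$ has its vorticity
carried passively by $\Phi$. Its stream function at time $T$ is then
$\phi\circ\Phi^{-1}$, where
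\begin{equation}\label{eq:model}
 L\phi=\Delta\psi .
\end{equation}
If $\Phi$ is not conformal, $\|D^4\psi\|_{L^1}$ does not control
$\|D^4\phi\|_{L^1}$. In \cite{BGZ} this is derived from the nonmultiplier
theorem of Bonami and Poornima \cite{BP}, which rests on Ornstein's theorem
\cite{Ornstein}. It is then transferred to the Euler flow by means of many
concentrated packets. The transfer requires a nonlinear profile equation, a
hyperbolic background with a zero-vorticity region, a support bootstrap, and
high-order estimates in moving coordinates. Three changes let us dispense
with all of these.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.6em]
 \item We take $\psi=Lg$ and $\phi=\Delta g$. This solves \eqref{eq:model}
 up to a commutator of lower order. Both functions have compact support, so
 no multipliers or Biot--Savart tails appear, and Ornstein's theorem applies
 directly.

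 \item We take $g=n^{-6}\chi(x)G(nx)$ with $G$ periodic. This can be viewed
 as the many-packet dilution of \cite{BGZ}, with the number of packets tied
 to their size. The velocity perturbation is $O(n^{-3})$ and has three
 bounded derivatives. An $L^2$ estimate for the vorticity then handles the
 whole nonlinear evolution.

 \item That estimate holds around every smooth solution, and all we need
 from the background is that its flow is not rigid. Baire's theorem can
 therefore be applied directly to perturbations supported in one ball.
\end{enumerate}

Oscillations carried by a deforming flow are a standard tool; see
\cite{FV,LH} for linear instability and \cite{BL} for ill-posedness. An early
use of linear $L^1$ obstructions to disprove nonlinear estimates is
\cite{Rauch}. Our category argument is a variant of the
lower-semicontinuity argument of \cite{BGZ}. As in \cite{CHR}, large norms are
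preserved by combining $L^2$ stability with a smoothed, localized functional.

\subsection{Proof architecture and parameter order}

Section~\ref{sec:prelim} proves the two $L^2$ estimates and shows that flows
are usually not rigid. Section~\ref{sec:inflation} proves norm inflation, and
Section~\ref{sec:baire} deduces Theorems~\ref{thm:main} and
\ref{thm:generic}. Section~\ref{sec:prescribed} is a complement that is not
needed for them. Appendix~\ref{app:ornstein} proves the required case of
Ornstein's theorem. Given the background and the time, we choose $G$, then
$\chi$, and finally let $n\to\infty$.

\section{Preliminaries and background geometry}\label{sec:prelim}

\subsection{Conventions and classical facts}

Let $\nabla^\perp=(\partial_2,-\partial_1)$ and
$\curl u=\partial_1u_2-\partial_2u_1$, so that $\curl\nabla^\perp=-\Delta$.
The full tensor $D^kf$ of $k$th derivatives carries its Euclidean norm; thus
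$|D^3\nabla^\perp\psi|=|D^4\psi|$. We use the norm
$\|f\|_{W^{3,1}}=\sum_{k\le3}\|D^kf\|_{L^1}$. The theorems do not depend on
the choice among equivalent norms. All functions are real, and
$\T=\R/\mathbb Z$.

Let $H(x,y)$ be continuous on $\R^2\times\T^2$ with compact support, or
continuous on $\T^2\times\T^2$. Cutting the $x$-domain into squares of side
$1/n$ and using uniform continuity gives
\begin{equation}\label{eq:average}
 \int H(x,nx)\dd x\longrightarrow\int\!\!\int_{\T^2}H(x,y)\dd y\dd x
 \qquad(n\in\N,\ n\to\infty).
\end{equation}

For $f\in W^{2,1}(\R^2)$ one has
$\|f\|_{L^\infty}\le\|\partial_1\partial_2f\|_{L^1}$. Hence $\cX$ embeds
continuously in $L^2$, and its elements have vorticity in $L^1\cap L^\infty$.
We use two classical facts \cite{Wolibner,Yudovich,MB}.
\begin{itemize}[leftmargin=2em]
 \item A divergence-free $u_0\in L^2$ with $\curl u_0\in L^1\cap L^\infty$
 generates a unique solution $u\in C([0,\infty);L^2)$ whose vorticity is
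 bounded in $L^1\cap L^\infty$. This solution is bounded in
 $H^1\cap L^\infty$ on finite time intervals.
 \item If $b_0\in\Cs(\R^2)$, then $b(t)=\cS_tb_0$ is smooth and lies in
 $C^1([0,\infty);H^m)$ for every $m$. Its flow maps $\Phi_t$ are smooth
 area-preserving diffeomorphisms, and
 $\curl b(t)=(\curl b_0)\circ\Phi_t^{-1}$.
\end{itemize}
From now on, $b_0$, $b$ and $\Phi_t$ are always as in the second item. For a
given $T>0$, put
\[
 \Lambda=\exp\int_0^T\|\nabla b(t)\|_{L^\infty}\dd t .
\]
By Gronwall's inequality, $\Phi_t$ and $\Phi_t^{-1}$ are $\Lambda$-Lipschitz
for $0\le t\le T$.

\subsection{Comparison with a smooth solution}

\begin{lemma}[Two $L^2$ estimates]\label{lem:L2}
For every $u_0\in\cX$,
\begin{equation}\label{eq:energy}
 \|\cS_tu_0-b(t)\|_{L^2}\le\Lambda\|u_0-b_0\|_{L^2}\qquad(0\le t\le T).
\end{equation}
If $u_0\in\Cs(\R^2)$, then also
\begin{equation}\label{eq:passive}
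 \bigl\|\curl\cS_Tu_0-(\curl u_0)\circ\Phi_T^{-1}\bigr\|_{L^2}
 \le T\Lambda^2\|\nabla\curl u_0\|_{L^\infty}\|u_0-b_0\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u(t)=\cS_tu_0$ and $d=u-b$, and let $\mathbb P$ be the Leray projector.
Then
\[
 \partial_td+\mathbb P(u\cdot\nabla d+d\cdot\nabla b)=0,
\]
with each term in $L^\infty(0,T;L^2)$. Pairing with $d$ gives
$\frac{\mathrm d}{\mathrm dt}\|d\|_{L^2}^2
\le2\|\nabla b\|_{L^\infty}\|d\|_{L^2}^2$, and \eqref{eq:energy} follows.

For smooth $u_0$, set $\theta(t)=(\curl u_0)\circ\Phi_t^{-1}$. Then
$\partial_t\theta+b\cdot\nabla\theta=0$ and
$\|\nabla\theta(t)\|_{L^\infty}\le\Lambda\|\nabla\curl u_0\|_{L^\infty}$.
The difference $e=\curl u-\theta$ satisfies
\[
 \partial_te+u\cdot\nabla e=-d\cdot\nabla\theta,\qquad e(0)=0 .
\]
Since $\diver u=0$, we get
$\|e(T)\|_{L^2}\le\int_0^T\|d\|_{L^2}\|\nabla\theta\|_{L^\infty}\dd t$.
Now use \eqref{eq:energy}.
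\end{proof}

\subsection{Deformation times}

Let $B$ be an open ball. We call $T>0$ a \emph{deformation time} of $b_0$ in
$B$ if the matrix $D\Phi_T(z)$ fails to be orthogonal for some $z\in B$.

\begin{lemma}[Density of deformation times]\label{lem:deform}
If $\curl b_0$ is not constant on $B$, then the deformation times of $b_0$ in
$B$ are dense in $(0,\infty)$.
\end{lemma}

\begin{proof}
Otherwise $(D\Phi_t)^{\mathsf T}D\Phi_t$ is the identity on $B$ for all $t$
in an open interval. Differentiating in time at one such $t$ gives
$\nabla b+(\nabla b)^{\mathsf T}=0$ on $\Phi_t(B)$. Taking the divergence, we
find $0=\Delta b=-\nabla^\perp\curl b$ there. Thus $\curl b(t)$ is constant on
the connected set $\Phi_t(B)$, and so $\curl b_0$ is constant on $B$.
\end{proof}

\begin{remark}\label{rem:nonconstant}
The hypothesis can always be arranged by an arbitrarily small perturbation in
$\Cs(B)$. If $\curl b_0$ is constant on $B$, add a small multiple of
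$\nabla^\perp\psi$, where $\psi\in C_c^\infty(B)$ and $\Delta\psi\not\equiv0$.
\end{remark}

\section{The periodic amplifier and norm inflation}\label{sec:inflation}

\subsection{The non-inequality}

We need the following case of Ornstein's theorem \cite{Ornstein}. It is
proved in Appendix~\ref{app:ornstein}.

\begin{theorem}[Ornstein]\label{thm:ornstein}
Let $P_0,\dots,P_m,Q$ be real homogeneous polynomials of degree six on
$\R^2$. Suppose that, for some constant $C$,
\[
 \|Q(\partial)G\|_{L^1(\T^2)}\le C\sum_{j=0}^m\|P_j(\partial)G\|_{L^1(\T^2)}
 \qquad\text{for all }G\in C^\infty(\T^2).
\]
Then $Q$ is a linear combination of $P_0,\dots,P_m$.
\end{theorem}

\begin{corollary}[Periodic profile]\label{cor:profile}
Let $q$ be a positive definite quadratic form on $\R^2$ that is not a
multiple of $|\xi|^2$. For all $\eta,K>0$ there is $G\in C^\infty(\T^2)$ with
\[
 \|D^4q(\partial)G\|_{L^1(\T^2)}<\eta,\qquad
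 \|D^4\Delta G\|_{L^1(\T^2)}>K .
\]
\end{corollary}

\begin{proof}
The polynomial $q$ is irreducible over $\R$ and divides neither $\xi_1$ nor
$|\xi|^2$. So it does not divide $Q=\xi_1^4|\xi|^2$, and $Q$ is not a linear
combination of the polynomials $P_j=\xi_1^j\xi_2^{4-j}q$, $0\le j\le4$. By
Theorem~\ref{thm:ornstein}, some $G$ satisfies
$\|D^4\Delta G\|_{L^1}>(K/\eta)\|D^4q(\partial)G\|_{L^1}$. A suitable multiple
of this $G$ has both properties.
\end{proof}

\subsection{Inflation at a deformation time}

\begin{proposition}[Insertion into a ball]\label{prop:inflation}
Let $T$ be a deformation time of $b_0\in\Cs(\R^2)$ in a ball $B$. For all
$\eta,N>0$ there is $v\in\Cs(B)$ with
\[
 \|v\|_{W^{3,1}}<\eta,\qquad \|D^3\cS_T(b_0+v)\|_{L^1}>N .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the perturbation.}
Write $\Phi=\Phi_T$ and define
\[
 Lg=\bigl(\Delta(g\circ\Phi^{-1})\bigr)\circ\Phi .
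\]
This is a second-order differential operator with smooth coefficients. Its
principal part at $x$ is $q_x(\partial)$, where
$q_x(\xi)=|D\Phi(x)^{-\mathsf T}\xi|^2$. Choose $z\in B$ at which $D\Phi$ is
not orthogonal. Since $\det D\Phi(z)=1$, the form $q_z$ is not a multiple of
$|\xi|^2$. Let $G$ be given by Corollary~\ref{cor:profile} for $q_z$, $\eta$
and
\[
 K=\Lambda^4\bigl(N+|B|\,\|D^3b(T)\|_{L^\infty}\bigr).
\]
By continuity in $x$, we can choose $\chi\in C_c^\infty(B)$, with $\chi\ge0$
and $\int\chi=1$, supported so near $z$ that
\begin{equation}\label{eq:nearz}
 \|D^4q_x(\partial)G\|_{L^1(\T^2)}<\eta\qquad(x\in\supp\chi).
\end{equation}
In the expression $D^4q_x(\partial)G$, the point $x$ is a parameter and the
derivatives act on $G$ alone. For $n\in\N$ set
\[
 g_n(x)=n^{-6}\chi(x)G(nx),\qquad
 v_n=\nabla^\perp Lg_n,\qquad
 f_n=(\Delta g_n)\circ\Phi^{-1},\qquad
 w_n=\nabla^\perp f_n .
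\]
The field $v_n\in\Cs(B)$ is the initial perturbation, and $w_n$ will
approximate the perturbation at time $T$.

All constants below are independent of $n$. For each fixed $j\ge0$ we have,
uniformly in space,
\begin{equation}\label{eq:sizes}
 D^jg_n=O(n^{j-6}),\qquad D^jf_n=O(n^{j-4}),\qquad
 |D^jv_n|+|D^jw_n|=O(n^{j-3}).
\end{equation}
These functions are supported in $B$ or in $\Phi(B)$, so the same bounds hold
in $L^1$ and $L^2$.

\medskip
\noindent\emph{Step 2: $v_n$ is small and $w_n$ is large.}
In $D^4Lg_n$ and $D^4\Delta g_n$, every term is $O(1/n)$ unless six
derivatives fall on $G(nx)$. Thus
\begin{align*}
 D^4Lg_n(x)&=\chi(x)\bigl(D^4q_x(\partial)G\bigr)(nx)+O(1/n),\\
 D^4\Delta g_n(x)&=\chi(x)(D^4\Delta G)(nx)+O(1/n).
\end{align*}
By \eqref{eq:sizes}, $\|v_n\|_{W^{3,1}}=\|D^4Lg_n\|_{L^1}+O(1/n)$. Hence
\eqref{eq:average} and \eqref{eq:nearz} give
\begin{equation}\label{eq:small}
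 \lim_{n\to\infty}\|v_n\|_{W^{3,1}}
 =\int\chi(x)\,\|D^4q_x(\partial)G\|_{L^1(\T^2)}\dd x<\eta .
\end{equation}
In the same way, $\|D^4\Delta g_n\|_{L^1}\to\|D^4\Delta G\|_{L^1(\T^2)}>K$.
Since $\Delta g_n=f_n\circ\Phi$, the chain rule and \eqref{eq:sizes} give
\[
 |D^4\Delta g_n|\le\Lambda^4|D^4f_n|\circ\Phi+O(1/n)\qquad\text{on }B .
\]
As $\Phi$ preserves area and $|D^4f_n|=|D^3w_n|$, it follows that
\begin{equation}\label{eq:large}
 \liminf_{n\to\infty}\|D^3w_n\|_{L^1}>\Lambda^{-4}K
 =N+|B|\,\|D^3b(T)\|_{L^\infty}.
\end{equation}

\medskip
\noindent\emph{Step 3: the error.}
Let $u_n=\cS_T(b_0+v_n)$ and $r_n=u_n-b(T)-w_n$. By the definitions,
\[
 \curl v_n=-\Delta Lg_n,\qquad
 \curl w_n=-\Delta f_n=-(L\Delta g_n)\circ\Phi^{-1}.
\]
Since also $\curl b(T)=(\curl b_0)\circ\Phi^{-1}$, we obtain
\[
 \curl r_n
 =\Bigl[\curl u_n-\bigl(\curl(b_0+v_n)\bigr)\circ\Phi^{-1}\Bigr]
  +(L\Delta g_n-\Delta Lg_n)\circ\Phi^{-1}.
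\]
By \eqref{eq:sizes}, $\|\nabla\curl(b_0+v_n)\|_{L^\infty}=O(1)$ and
$\|v_n\|_{L^2}=O(n^{-3})$. So the bracket is $O(n^{-3})$ in $L^2$, by
\eqref{eq:passive}. The commutator $L\Delta-\Delta L$ has order at most three,
so the last term is also $O(n^{-3})$ in $L^2$. The field $r_n\in H^1$ is
divergence-free, and therefore
\begin{equation}\label{eq:error}
 \|\nabla r_n\|_{L^2}=\|\curl r_n\|_{L^2}=O(n^{-3}).
\end{equation}

\medskip
\noindent\emph{Step 4: the lower bound.}
Let $\rho_h$ be a standard nonnegative mollifier at scale $h=n^{-4/3}$. By
\eqref{eq:sizes} and \eqref{eq:error},
\begin{align*}
 \|\rho_h*D^3w_n-D^3w_n\|_{L^\infty}
 &\le Ch\|D^4w_n\|_{L^\infty}=O(n^{-1/3}),\\
 \|\rho_h*D^3r_n\|_{L^2}&\le Ch^{-2}\|\nabla r_n\|_{L^2}=O(n^{-1/3}).
\end{align*}
The set $\Phi(B)$ has area $|B|$ and contains $\supp w_n$. Mollification does
not increase the $L^1$ or $L^\infty$ norm, and $u_n=w_n+b(T)+r_n$. Hence
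\[
 \|D^3u_n\|_{L^1}\ge\|\rho_h*D^3u_n\|_{L^1(\Phi(B))}
 \ge\|D^3w_n\|_{L^1}-|B|\,\|D^3b(T)\|_{L^\infty}-Cn^{-1/3}.
\]
By \eqref{eq:small} and \eqref{eq:large}, we may take $v=v_n$ for any large
$n$.
\end{proof}

\section{Compactly supported condensation}\label{sec:baire}

Fix $\bar u_0$ and $\Omega$ as in Theorem~\ref{thm:generic}. The space
$\cY=\bar u_0+\cX(\Omega)$ is complete, and
$\cY^\infty=\bar u_0+\Cs(\Omega)$ is dense in it. For $N\in\N$, let $\cW_N$
be the interior, in $(0,\infty)\times\cY$, of the set
\[
 \{(t,u_0):\|\cS_tu_0\|_{W^{3,1}}>N\}.
\]

\begin{lemma}[Persistence of a large norm]\label{lem:open}
If $b_0\in\cY^\infty$, $T>0$ and $\|D^3b(T)\|_{L^1}>N$, then
$(T,b_0)\in\cW_N$.
\end{lemma}

\begin{proof}
Choose a smooth compactly supported tensor field $\varphi$, with
$|\varphi|\le1$, such that the functional
$\ell(f)=\langle D^3f,\varphi\rangle$ satisfies $\ell(b(T))>N$. Then
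$\ell(f)\le\|f\|_{W^{3,1}}$, and integration by parts shows that $\ell$ is
continuous on $L^2$. As $(t,u_0)\to(T,b_0)$, estimate \eqref{eq:energy} on
$[0,T+1]$ gives
\[
 \|\cS_tu_0-b(T)\|_{L^2}
 \le C\|u_0-b_0\|_{L^2}+\|b(t)-b(T)\|_{L^2}\longrightarrow0 .
\]
So $\|\cS_tu_0\|_{W^{3,1}}\ge\ell(\cS_tu_0)>N$ for $(t,u_0)$ near $(T,b_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For any set $I\subset(0,\infty)$, the set
\[
 \cU_{I,N}=\{u_0\in\cY:(t,u_0)\in\cW_N\text{ for some }t\in I\}
\]
is open in $\cY$. We claim that it is dense when $I$ is a nonempty open
interval. Fix a ball $B\subset\Omega$. By Remark~\ref{rem:nonconstant}, the
data $b_0\in\cY^\infty$ whose vorticity is not constant on $B$ are dense in
$\cY$. By Lemma~\ref{lem:deform}, each of them has a deformation time
$T\in I$. Proposition~\ref{prop:inflation} and Lemma~\ref{lem:open} then give
arbitrarily small $v\in\Cs(B)$ with $(T,b_0+v)\in\cW_N$. This proves the claim.

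Let $\cG$ be the intersection of the sets $\cU_{I,N}$ over all $N\in\N$ and
all nonempty open intervals $I\subset(0,\infty)$ with rational endpoints. By
Baire's theorem, $\cG$ is a dense $G_\delta$ set. For $u_0\in\cG$, each set
\[
 O_N=\{t>0:(t,u_0)\in\cW_N\}
\]
is open and dense in $(0,\infty)$, and $\|\cS_tu_0\|_{W^{3,1}}>N$ on it. Thus
(i) holds with $\mathcal T(u_0)=\bigcap_NO_N$. Since $O_N$ meets every nonempty
open interval in a set of positive measure, (ii) holds as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nonempty open subset of $\R^2$ is not compact, so $\mathcal O\ne S$. Hence
there is a ball $B$ with $\overline B\subset\mathcal O\setminus S$. Apply
Theorem~\ref{thm:generic} with $\Omega=B$, and choose $u_0\in\cG$ with
$\|u_0-\bar u_0\|_{W^{3,1}}<\delta$. Then
$\supp(u_0-\bar u_0)\subset\overline B$ and
$\supp u_0\subset S\cup\overline B$, which gives \eqref{eq:data}. Put $t_0=1$
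and successively choose $t_n\in\mathcal T(u_0)$ with
$t_n<\min\{\tau_n,t_{n-1}/2\}$. Then $\|\cS_{t_n}u_0\|_{W^{3,1}}=\infty$, so
\eqref{eq:times} holds. Finally, \eqref{eq:esssup} is part (ii) with
$I=(0,T)$.
\end{proof}

\section{Complementary results at prescribed times}\label{sec:prescribed}

If the whole datum may be perturbed, the time can be fixed in advance. As in
\cite{BGZ}, we use the amplitude--time scaling of the equations.

\begin{theorem}[Prescribed times]\label{thm:prescribed}
Let $\Omega\subset\R^2$ be open and nonempty.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
 \item For all $T,N>0$, the data $u_0\in\Cs(\Omega)$ with
 $\|D^3\cS_Tu_0\|_{L^1}>N$ are dense in $\cX(\Omega)$.
 \item If $\bar u_0=0$ in Theorem~\ref{thm:generic}, one may require in
 addition that $\mathcal T(u_0)$ contain every positive rational number.
\end{enumerate}
\end{theorem}

\begin{proof}
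Fix a ball $B\subset\Omega$. For (i), it is enough by
Remark~\ref{rem:nonconstant} to approximate a field $b_0\in\Cs(\Omega)$ whose
vorticity is not constant on $B$. For $\mu>0$, the solution with datum
$\mu b_0$ is $\mu b(\mu t,x)$, and its flow is $\Phi_{\mu t}$. By
Lemma~\ref{lem:deform}, there are $\mu$ arbitrarily close to $1$ for which $T$
is a deformation time of $\mu b_0$ in $B$. Apply
Proposition~\ref{prop:inflation} to $\mu b_0$.

When $\bar u_0=0$, part (i) and Lemma~\ref{lem:open} show that each open set
$\cU_{\{T\},N}$ is dense. For (ii), intersect $\cG$ with these sets for all
rational $T>0$ and all $N\in\N$.
\end{proof}

\begin{remark}
Part (i) contains the fixed-time inflation at zero of
\cite[Theorem 1.2]{BGZ}. Part (ii) with $\Omega=\R^2$ gives the $G_\delta$
theorem of \cite[Section 7]{BGZ}, because $\cX(\R^2)=\cX$. To see this
equality, write $u\in\cX$ as $\nabla^\perp\psi$. Since $\nabla\psi\in L^1$,
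Sobolev's inequality lets us normalize $\psi$ to lie in $L^2$. If $\chi$ is a
cutoff equal to one on the unit ball and $R\ge1$, then
\[
 \|\nabla^\perp(\chi(\cdot/R)\psi)-u\|_{W^{3,1}}
 \le C\|u\|_{W^{3,1}(|x|>R)}+C\|\psi\|_{L^2(|x|>R)} .
\]
Let $R\to\infty$ and mollify.
\end{remark}

\appendix

\section{Proof of the non-inequality}\label{app:ornstein}

The argument below is not new. It is the convexity proof of Kirchheim and
Kristensen \cite{KK} and of Kazaniecki, Stolyarov and Wojciechowski
\cite{KSW}, written for the two-dimensional torus. The connection between
Ornstein's theorem and rank-one convexity goes back to \cite{CFM}.

\begin{lemma}[Linear minorants; cf.\ {\cite[Theorem 1.1]{KK}}]
\label{lem:minorant}
Let $F:\R^d\to\R$ be Lipschitz, positively homogeneous of degree one, and
convex in each variable separately. Then $F\ge\ell$ for some linear function
$\ell$.
\end{lemma}

\begin{proof}
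We use induction on $d$, the case $d=0$ being trivial. Fix $y\in\R^{d-1}$. The
function $t\mapsto F(t,y)-tF(1,0)$ is convex on $\R$. For $t\ge0$ it equals
$F(t,y)-F(t,0)$, which is bounded. It is therefore nonincreasing on $\R$ and
has a finite limit $F_1(y)$ as $t\to+\infty$. The function $F_1$ is again
Lipschitz, positively homogeneous of degree one, and separately convex. So it
has a linear minorant $\ell_1$, and
\[
 F(t,y)\ge tF(1,0)+F_1(y)\ge tF(1,0)+\ell_1(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ornstein}]
Let $JG=(\partial_1^{6-i}\partial_2^iG)_{0\le i\le6}$, which takes values in
$\R^7$. The coefficients of a homogeneous polynomial $P$ of degree six define
a linear form $\ell_P$ on $\R^7$ with $P(\partial)G=\ell_P(JG)$. For
$Z\in\R^7$ put
\[
 V(Z)=C\sum_{j=0}^m|\ell_{P_j}(Z)|-|\ell_Q(Z)|,\qquad
 W(Z)=\inf_{G\in C^\infty(\T^2)}\int_{\T^2}V(Z+JG)\dd y .
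\]
The hypothesis says that $W(0)=0$. Since $V$ is Lipschitz, $W$ is then finite
and Lipschitz. Taking $G=0$ gives $W\le V$, and replacing $G$ by $sG$ gives
$W(sZ)=|s|W(Z)$ for $s\in\R$.

The Vandermonde vectors $E_k=(1,k,\dots,k^6)$, $0\le k\le6$, form a basis of
$\R^7$. We show that $W$ is convex in each direction $E_k$. Fix $Z\in\R^7$,
$s\in\R$ and $G_\pm\in C^\infty(\T^2)$. Let $\sigma\in C^\infty(\T)$ have mean
zero, and choose $h\in C^\infty(\T)$ with $h^{(6)}=\sigma$. Writing
$\theta=y_1+ky_2$, define
\[
 G_n(y)=s\,h(\theta)+n^{-6}\sum_\pm\frac{1\pm\sigma(\theta)}2\,G_\pm(ny).
\]
Then
\[
 JG_n(y)=s\,\sigma(\theta)E_k
 +\sum_\pm\frac{1\pm\sigma(\theta)}2\,(JG_\pm)(ny)+O(1/n).
\]
Use $G_n$ in the definition of $W(Z)$ and let $n\to\infty$. By
\eqref{eq:average}, and because $\theta$ is uniformly distributed on $\T$,
\[
 W(Z)\le\int_\T\int_{\T^2}V\Bigl(Z+s\,\sigma(\theta)E_k
 +\sum_\pm\frac{1\pm\sigma(\theta)}2\,JG_\pm(y)\Bigr)\dd y\dd\theta .
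\]
Now let $\sigma$ run through mollifications of the function equal to $1$ on
one half of $\T$ and to $-1$ on the other. Dominated convergence gives
\[
 W(Z)\le\frac12\sum_\pm\int_{\T^2}V(Z\pm sE_k+JG_\pm)\dd y .
\]
Taking infima over $G_\pm$, we obtain $2W(Z)\le W(Z+sE_k)+W(Z-sE_k)$. As $W$
is continuous, it is convex in the direction $E_k$.

By Lemma~\ref{lem:minorant}, applied in the basis $(E_k)$, $W$ has a linear
minorant $\ell$. Since $W$ is even, $V\ge W\ge|\ell|\ge0$. Hence $\ell_Q$
vanishes on the common kernel of the forms $\ell_{P_j}$, and so it is a linear
combination of them.
\end{proof}

\end{document}
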